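\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\newtheorem{Def}{Definition}[section]
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\renewcommand\P{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand{\car}{\mathbf{1}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Independent eigenvalues in the localized regime]{A short proof of
the reduction to independent eigenvalues for random Schr\"odinger
operators in the localized regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Restrict a random Schr\"odinger operator to a large cube and pick a small
energy interval in the localized phase. Germinet and Klopp showed that the
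eigenvalues in this interval are very close to those of independent copies
of the operator on smaller cubes. We give a short proof of both forms of
their result, the one for all the eigenvalues and the one for most of them,
with the same ranges of parameters and the same probability bounds. The
multiscale analysis on which the original proof relies is replaced by a
union bound over short deterministic energy intervals.
\end{abstract}

\setcounter{section}{-1}
\maketitle

\section{Introduction}
Let us begin with the Anderson model $H_\omega=-\Delta+\lambda V_\omega$ on
$\ell^2(\Z^d)$. The values of $V_\omega$ are i.i.d.\ with a bounded,
compactly supported density, and $\lambda$ is large. Write
$H_\omega(\Lambda)$ for the periodic restriction to a cube $\Lambda$. For
this model, the main result of Germinet and Klopp~\cite{GK} contains
\begin{Th}\label{th:0}
Let the integrated density of states have a positive derivative at $E_0$.
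Pick $\alpha\in(\frac{d+1}{d+2},1)$ and set
$I_\Lambda=E_0+|\Lambda|^{-\alpha}[-1,1]$. There is $c>0$ such that every
large cube $\Lambda$ contains disjoint congruent cubes $(\Lambda_j)_j$ for
which the following holds with probability at least
$1-|\Lambda|^{-(\alpha-\frac{d+1}{d+2})}$. Each $H_\omega(\Lambda_j)$ has at
most one eigenvalue in $I_\Lambda$ and, up to errors $e^{-|\Lambda|^c}$,
these are exactly the eigenvalues of $H_\omega(\Lambda)$ in $I_\Lambda$.
\end{Th}
\noindent In~\cite{GK}, this is proved for general models, from
independence at a distance (IAD), the Wegner and Minami estimates (W) and
(M), and a localization assumption (Loc). A second theorem describes most
of the eigenvalues in much longer intervals. These two theorems are the
basis of the spectral statistics obtained in~\cite{GK}, which extend those
of Molchanov~\cite{Mo} and Minami~\cite{Mi}. The purpose of this paper is to
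give a simpler proof of both.

Assumption (Loc) bounds the averaged kernel of a \emph{deterministic}
function of $H_\omega(\Lambda)$. What one needs is the decay of individual
eigenfunctions, whose energies are random. In~\cite[Theorem~6.1]{GK}, (Loc)
is first turned into an initial estimate on the resolvent. The results
of~\cite{GKle2} and the bootstrap multiscale analysis~\cite{GKle1} then give
two kinds of eigenfunction bounds. Each kind feeds its own counting
argument, one for each theorem. The refinements in~\cite{GK2} follow the
same scheme.

We observe that the Minami estimate, which is assumed anyway, makes this
detour unnecessary. Cover the energy interval by deterministic intervals of
length about $|\Lambda|^{-p}$. By (M), with high probability, none of them
contains two eigenvalues. Every eigenprojector is then the spectral
projector of one of these polynomially many intervals, and (Loc) applies to
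it directly.

The same union bound separates the eigenvalues from each other and from the
ends of the interval. This makes the comparison of two cubes symmetric and
free of any enlargement of the interval: one lemma carries an eigenvalue
and its localization center from the large cube to a small one, or back.
Both theorems then follow from a single count, Theorem~\ref{th:gen}. No
resolvent estimate and no result of~\cite{GK} is used. Of course, checking
(Loc) for a given model remains a separate matter, here as in~\cite{GK}.

Several ingredients are borrowed. The decomposition into cubes and the
distinction between two sources of error, cubes with two eigenvalues and
centers near the corridors, are those of~\cite{GK}; see also~\cite{Kl} and
the earlier work of Nakano~\cite{Na}. The covering that derives level
spacing from (M) is due to Klein and Molchanov~\cite{KM}. Elgart and
Klein~\cite{EK} use level spacing to compare eigenpairs of nested boxes, and
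Lemma~\ref{le:transfer} is of that kind. That simple spectrum converts
dynamical bounds into eigenfunction bounds goes back to~\cite{DJLS}, and the
decay of spectral projectors is related to that of eigenfunctions, through
multiscale analysis, in~\cite{GKle3}. The use of H\"older's inequality for
partly dependent sums is taken from Janson~\cite{Ja}.

\section{The main results}
We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of the cubes, the
intervals and $\omega$. We write $a\asymp b$ if $a\lesssim b\lesssim a$, and
$a\ll b$ if $a/b\to0$ in the large volume limit. Statements of~\cite{GK} are
numbered as in its arXiv version.

\subsection{The model}
Let $H_\omega=H_0+V_\omega$ act on $\ell^2(\Z^d)$ or $L^2(\R^d)$. The
potential $V_\omega$ is $\Z^d$-ergodic and bounded; it includes the periodic
background, if there is one. The operator $H_0$ is $-\Delta$ or, in the
continuum, $(-i\nabla-A)^2$ with $A$ smooth and a periodic (e.g.\ constant)
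magnetic field.

Cubes have integer side length, and $|Q|$ is the volume or the cardinality
of $Q$. Let $H(Q)=H_\omega(Q)$ be the restriction to $Q$, with periodic
boundary conditions throughout or Dirichlet conditions throughout. With a
magnetic field, periodicity refers to the magnetic translations, which are
then assumed to commute.

Distances are taken in the maximum norm, and $B(x,t)$ is the closed ball.
On $Q$, let $d_Q$ be the torus distance in the periodic case and the usual
distance in the Dirichlet case, and let $B_Q(x,t)\subset Q$ be its closed
balls. Set $\chi_x=\car_{B(x,1/2)}$.

Fix a bounded interval $I$. We assume that, for some $R_0,\rho>0$, all cubes
$Q$ and all intervals $J\subset I$,
\begin{description}
\item[(IAD)] the restrictions of $V_\omega$ to cubes at mutual distances
larger than $R_0$ are independent;
\item[(W)] $\E[\tr\car_J(H(Q))]\lesssim|J||Q|$;
\item[(M)] $\E\big[\tr\car_J(H(Q))\,(\tr\car_J(H(Q))-1)\big]
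\lesssim(|J||Q|)^{1+\rho}$;
\item[(Loc)] for each $\zeta\in(0,1)$ and all $x,y\in Q$,
\[
\E\,\|\chi_y\car_J(H(Q))\chi_x\|\le C_\zeta\,e^{-d_Q(x,y)^\zeta}.
\]
\end{description}
The integrated density of states is denoted by $N$, and $N(J)$ is its
increment over $J$.
\begin{Rem}
These are the assumptions of~\cite{GK}, in the form in which they are used
there. In that paper, (IAD) is displayed for two cubes and applied to
families. Likewise, (Loc) is displayed with $x=0$ and applied through
\cite[Theorem~6.1(7)]{GK}, which is uniform in $x$. The two forms agree
when the law of $H(Q)$ is invariant under the translations of the torus.
Our (Loc) asks less than that statement, which concerns all bounded
functions supported in $I$ and the Hilbert--Schmidt norm.
\end{Rem}
Choose an orthonormal basis of eigenfunctions of $H(Q)$. For each of them,
say $\varphi$, choose a point of $Q$ at which $x\mapsto\|\chi_x\varphi\|$ is
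maximal. We call it the \emph{center} of $\varphi$ and of its eigenvalue.
The results hold for all such choices. The cube $Q$ is tiled by $|Q|$ unit
cubes, whose midpoints we call \emph{sites}. Hence, at the center $x$,
\begin{equation}\label{eq:center}
\|\chi_x\varphi\|\ge|Q|^{-1/2}.
\end{equation}

\subsection{The decomposition into small cubes}\label{sec:dec}
Let $\Lambda=a+[0,L)^d$. Fix $\xi\in(0,1)$ and two scales, depending on
$L$, such that
\begin{equation}\label{eq:scales}
(\log|\Lambda|)^{1/\xi}\le\ell'\ll\tilde\ell\ll L.
\end{equation}
Set
\[
r=\lceil\ell'\rceil,\qquad
k=\Big\lfloor\frac{L-r}{\tilde\ell+r}\Big\rfloor,\qquad
\ell=\Big\lfloor\frac{L-r}{k}\Big\rfloor-r,
\]
so that $\ell=\tilde\ell+O(1+\tilde\ell^2/L)=\tilde\ell(1+o(1))$. The small
cubes are
\[
\Lambda_j=a+(\ell+r)j+[r,r+\ell)^d,\qquad j\in\{0,\dots,k-1\}^d.
\]
They lie in $\Lambda$, at distance at least $\ell'$ from each other and from
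$\partial\Lambda$. Moreover,
\begin{equation}\label{eq:vol}
0\le L-k\ell\le3kr,\quad\text{hence}\quad
\Big|\Lambda\setminus\bigcup_j\Lambda_j\Big|\lesssim|\Lambda|\ell'/\ell.
\end{equation}
They are integer translates of one another. So, for $L$ large, the spectra
of the operators $H(\Lambda_j)$ are independent and identically distributed.
\begin{Def}\label{def:good}
Given an interval $J\subset I$, the cube $\Lambda_j$ is \emph{good} if
\begin{enumerate}
\item $H(\Lambda_j)$ has at most one eigenvalue $E'$ in $J$;
\item $H(\Lambda)$ has at most one eigenvalue $E$ in $J$ whose center $x$
lies in $\Lambda_j$;
\item $E$ exists if and only if $E'$ does, and then
\[
|E-E'|\le e^{-(\ell')^\xi}\quad\text{and}\quad
\dist(x,\Lambda\setminus\Lambda_j)\ge\ell'.
\]
\end{enumerate}
Otherwise, it is \emph{bad}. An eigenvalue of $H(\Lambda)$ in $J$ is
\emph{missed} if its center lies in no good cube. Eigenvalues are always
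counted with multiplicity.
\end{Def}

\subsection{Describing all the eigenvalues}
For $0\le\tilde\rho<\rho/(1+d\rho)$, define
\[
\alpha_{d,\rho,\tilde\rho}=(1+\tilde\rho)\frac{1+d\rho}{1+(d+1)\rho}<1.
\]
The first result is \cite[Theorem~1.1]{GK}, namely
\begin{Th}\label{th:all}
Assume (IAD), (W), (M) and (Loc). Let $E_0\in I$ be such that
\begin{equation}\label{eq:ids}
|N(E)-N(E_0)|\gtrsim|E-E_0|^{1+\tilde\rho}\quad\text{for $E$ near $E_0$}.
\end{equation}
Pick $\xi\in(0,1)$, $\alpha\in(\alpha_{d,\rho,\tilde\rho},1)$ and intervals
$I_\Lambda\subset I$ containing $E_0$ with
$N(I_\Lambda)\asymp|\Lambda|^{-\alpha}$. There are $0<\beta'<\beta<1$ with
$1+\beta\rho<\alpha\frac{1+\rho}{1+\tilde\rho}$ such that the following
holds for $\tilde\ell=L^\beta$, $\ell'=L^{\beta'}$, $J=I_\Lambda$ and $L$
large. With probability at least
\[
1-|\Lambda|^{-(\alpha-\alpha_{d,\rho,\tilde\rho})},
\]
every $\Lambda_j$ is good and no eigenvalue is missed.
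\end{Th}
\noindent In~\cite{GK}, one assumes
$|N(E_0+a\eps)-N(E_0+b\eps)|\ge C(a,b)\eps^{1+\tilde\rho}$ for all $a>b$ and
small $\eps$. Condition~\eqref{eq:ids} retains only $(a,b)=(1,0)$ and
$(0,-1)$. Theorem~\ref{th:0} is the case $\rho=1$, $\tilde\rho=0$; for the
validity of the assumptions in that model, see~\cite{Ai,Mi}.

\subsection{Describing most eigenvalues}
The second result is \cite[Theorem~1.2]{GK}, namely
\begin{Th}\label{th:most}
Assume (IAD), (W), (M) and (Loc). Fix $\xi\in(0,1)$, $R\ge1$, $\rho'\ge0$
and $q>0$. Let $\ell'=(R\log|\Lambda|)^{1/\xi}\ll\tilde\ell\ll L$, and let
the intervals $J=I_\Lambda\subset I$ satisfy
\[
|I_\Lambda|\le\eta:=N(I_\Lambda)^{\frac1{1+\rho'}}
\quad\text{and}\quad\eta\,\tilde\ell^d\to0.
\]
Then, for some $c,C>0$ and $L$ large, with probability at least
\begin{equation}\label{eq:prob}
1-|\Lambda|^{-q}-\exp\big(-c|I_\Lambda|^{1+\rho}|\Lambda|\ell^{d\rho}\big)
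-\exp\big(-c|\Lambda||I_\Lambda|\ell'/\ell\big),
\end{equation}
the proportion of bad cubes is $o(\eta\ell^d)$ and the number of missed
eigenvalues is at most
\begin{equation}\label{eq:missed}
CN(I_\Lambda)|\Lambda|\Big(N(I_\Lambda)^{\frac{\rho-\rho'}{1+\rho'}}
\ell^{d(1+\rho)}+N(I_\Lambda)^{-\frac{\rho'}{1+\rho'}}
(\ell')^{d+1}\ell^{-1}\Big).
\end{equation}
In particular, this number is $o(N(I_\Lambda)|\Lambda|)$ if
\[
N(I_\Lambda)^{-\frac{\rho'}{1+\rho'}}(\ell')^{d+1}\ll\ell\ll
N(I_\Lambda)^{-\frac{\rho-\rho'}{d(1+\rho)(1+\rho')}}.
\]
\end{Th}
\noindent The further restrictions placed in~\cite{GK} on $R$, $\rho'$ and
$I_\Lambda$ are not needed.
\begin{Rem}
Two purely geometric expressions in the statement printed in~\cite{GK} need
a correction.

First, the number of good cubes is given there as
$|\Lambda|\ell^{-d}(1+o(\eta\ell^d))$. The factor $|\Lambda|\ell^{-d}$ has
to be read as the total number of cubes,
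$k^d=|\Lambda|\ell^{-d}(1+O(\ell'/\ell))$. Indeed, the corridors occupy a
fraction at least $c\ell'/\ell$ of $\Lambda$. So the literal form is
possible only if $\ell'/\ell=o(\eta\ell^d)$, and then it follows from ours.

Second, $\ell/\tilde\ell-1$ is given as $O(\tilde\ell/|\Lambda|)$, where we
have $O(\tilde\ell/L)$ up to rounding. For $d\ge2$, the former forces
$\ell=\tilde\ell+o(1)$. As at most $\lfloor L/\ell\rfloor^d$ cubes fit in
$\Lambda$, this is in general incompatible with the volume bound
in~\eqref{eq:vol} when $\ell^2\gg L\ell'$.
\end{Rem}

\subsection{An estimate for arbitrary intervals}
Both theorems come from one statement, in which the density of states plays
no role. For $J\subset I$, set
\[
K=|\Lambda|\,|J|^{1+\rho}\ell^{d\rho}\quad\text{and}\quad
K'=|\Lambda|\,|J|\,\ell'/\ell.
\]
We prove
\begin{Th}\label{th:gen}
Assume (IAD), (W), (M), (Loc) and~\eqref{eq:scales}. Fix $q>0$. For $L$
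large and every interval $J\subset I$, there are an event $\Omega$ with
$\P(\Omega)\ge1-|\Lambda|^{-q}$ and random integers $X,Y\ge0$ such that
\begin{itemize}
\item[(i)] on $\Omega$, at most $X+2^dY$ cubes are bad and at most
$C(\ell^dX+(\ell')^dY)$ eigenvalues are missed;
\item[(ii)] $\E X\le CK$ and $\E Y\le CK'$;
\item[(iii)] $\P(X>CK)\le e^{-cK}$ and $\P(Y>CK')\le e^{-cK'}$.
\end{itemize}
The constants $c,C>0$ depend only on the model and on $I$.
\end{Th}

\subsection{Outline}
In section~\ref{sec:reg}, we localize the eigenfunctions and compare two
cubes. In section~\ref{sec:proofs}, we count the exceptions and derive the
three theorems. From now on, $q$ and $J$ are fixed and $L$ is large,
independently of $J$. In particular, $r>R_0$ and $\ell\ge10r$.

\section{Regular cubes}\label{sec:reg}

\subsection{Two standard bounds}
Let $Q$ be a cube. For measurable $B\subset Q$, one has
\begin{equation}\label{eq:trace}
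\tr\big(\car_B\car_I(H(Q))\car_B\big)\lesssim|B|.
\end{equation}
On the lattice, this is obvious. In the continuum,
$\car_I(H(Q))\le e^{\sup I}e^{-H(Q)}$. By the Feynman--Kac--It\^o
formula~\cite{Si}, the kernel of $e^{-H(Q)}$ is bounded by
$e^{\|V_\omega\|_\infty}$ times the free heat kernel, periodized in the
periodic case. The latter is bounded uniformly in $Q$.

Next, let $H(Q)\varphi=E\varphi$ with $E\in I$, and let
$\theta:Q\to[0,1]$ equal $1$ on $B_Q(x,t+1)$. In the continuum, take
$\theta$ smooth (on the torus, in the periodic case), with first and second
derivatives bounded by a fixed constant. Then
\begin{equation}\label{eq:cut}
\|(H(Q)-E)\theta\varphi\|\lesssim\|\car_{Q\setminus B_Q(x,t)}\varphi\|.
\end{equation}
On the lattice, this holds because $[H(Q),\theta]$ is bounded and kills the
functions supported in $B_Q(x,t)$. In the continuum, with $D=\nabla-iA$, one
has $(H(Q)-E)\theta\varphi=(\Delta\theta)\varphi
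-2D\cdot(\varphi\nabla\theta)$. It then suffices to apply, with
$g=\partial_i\theta$, the identity
\[
\|D(g\varphi)\|^2=\langle g\varphi,(E-V_\omega)g\varphi\rangle
+\|\varphi\nabla g\|^2,
\]
obtained by testing the eigenvalue equation against $g^2\varphi$.

\subsection{Level spacing and localization}
Fix $p$ with $p\ge q+3$ and $p\rho\ge q+3+\rho$. Set
\[
\delta=|\Lambda|^{-p}\quad\text{and}\quad
\tau=\delta\,|\Lambda|^{-1}e^{-r^\xi}.
\]
\begin{Def}
A cube $Q$ is \emph{regular} if every eigenvalue $E\in J$ of $H(Q)$, with
eigenfunction $\varphi$ and center $x$, has the following properties:
\begin{itemize}
\item[(a)] $[E-\delta,E+\delta]$ is contained in $J$ and contains exactly one
eigenvalue of $H(Q)$;
\item[(b)] some unit vector $\psi$ supported in $B_Q(x,2r)$ satisfies
\[
\|(H(Q)-E)\psi\|\le\tau\quad\text{and}\quad
|\langle\psi,\varphi\rangle|\ge1/2.
\]
\end{itemize}
\end{Def}
\noindent The step that replaces the multiscale analysis is
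\begin{Le}\label{le:reg}
A cube $Q$ of side between $10r$ and $L$ is regular outside an event of
probability $O(|\Lambda|^{-q-2})$.
\end{Le}
\begin{proof}
Fix $\zeta\in(\xi,1)$ and set $\eps=e^{-r^\zeta/2}$. As
$|\Lambda|\le e^{r^\xi}$, one has
\begin{equation}\label{eq:eps}
\eps\,e^{r^\xi}|\Lambda|^s\to0\quad\text{for every }s.
\end{equation}
Consider the $O(\delta^{-1})$ nonempty intervals
$J_i=J\cap[i\delta,(i+2)\delta]$, $i\in\Z$, and the projectors
$P_i=\car_{J_i}(H(Q))$. Discard the configurations for which
\begin{itemize}
\item an eigenvalue in $J$ is within $\delta$ of an endpoint of $J$, or
\item $\tr P_i\ge2$ for some $i$, or
\item $\|\chi_yP_i\chi_{y'}\|>\eps$ for some $i$ and some sites $y,y'$ with
$d_Q(y,y')\ge r$.
\end{itemize}
By Markov's inequality and, respectively, (W), (M) and (Loc), their
probability is at most a constant times
\[
\delta|\Lambda|+\delta^{-1}(\delta|\Lambda|)^{1+\rho}
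+\delta^{-1}|\Lambda|^2\eps\lesssim|\Lambda|^{-q-2}.
\]

Consider any other configuration. Two points of $J$ within $\delta$ of each
other lie in a common $J_i$, so (a) holds. If $E\in J_i$, then $P_i$ is the
projector onto $\varphi$. Thus,
\[
\|\chi_y\varphi\|\,\|\chi_{y'}\varphi\|=\|\chi_yP_i\chi_{y'}\|\le\eps
\quad\text{for sites with }d_Q(y,y')\ge r.
\]
By~\eqref{eq:center}, some site $y'$ with $|y'-x|\le1$ has
$\|\chi_{y'}\varphi\|^2\ge2^{-d}|Q|^{-1}$. Squaring and summing over $y$, we
get
\[
\|\car_{Q\setminus B_Q(x,r+2)}\varphi\|\le2^{d/2}|\Lambda|\eps,
\]
which is $o(\tau)$ by~\eqref{eq:eps}. Take a cut-off $\theta$ equal to $1$
on $B_Q(x,r+3)$ and supported in $B_Q(x,2r)$. Then
$1\ge\|\theta\varphi\|\ge\langle\theta\varphi,\varphi\rangle\ge1/2$.
By~\eqref{eq:cut}, the vector $\psi=\theta\varphi/\|\theta\varphi\|$
satisfies (b).
\end{proof}

\subsection{Comparing two regular cubes}
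The next lemma is deterministic, and either cube may be the larger one.
\begin{Le}\label{le:transfer}
Let $Q,Q'\subset\Lambda$ be regular. Let $E\in J$ be an eigenvalue of $H(Q)$
whose center $x$ satisfies $B(x,3r)\subset Q\cap Q'$. Then $H(Q')$ has an
eigenvalue $E'\in J$ with $|E-E'|\le\tau$ and with center in $B(x,3r)$. The
map $E\mapsto E'$ is injective.
\end{Le}
\begin{proof}
The vector $\psi$ given by (b) is supported in $B(x,2r)$, away from both
boundaries. So $\|(H(Q')-E)\psi\|=\|(H(Q)-E)\psi\|\le\tau$, and $H(Q')$ has
an eigenvalue $E'$ within $\tau$ of $E$. As $2\tau<\delta$, property (a) for
$Q$ shows that $E'\in J$ and that the map is injective.

By (a) for $Q'$, the eigenvalue $E'$ is simple and the rest of the spectrum
of $H(Q')$ is at distance at least $\delta/2$ from $E$. Let $\varphi'$ be
its eigenfunction and write $\psi=b\varphi'+w$ with $w\perp\varphi'$. Then
$\|w\|\le2\tau/\delta\le2/|\Lambda|$, so $|b|\ge1/2$. For $y\notin B(x,3r)$,
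one has $\chi_y\psi=0$, hence
\[
\|\chi_y\varphi'\|\le4/|\Lambda|<|Q'|^{-1/2}.
\]
By~\eqref{eq:center}, such a point $y$ is not the center of $\varphi'$.
\end{proof}

\section{The proofs of Theorems~\ref{th:all}, \ref{th:most}
and~\ref{th:gen}}\label{sec:proofs}

\subsection{A local Wegner estimate}
It remains to count the centers to which Lemma~\ref{le:transfer} does not
apply. We detect them by local events.

Let $m$ be the midpoint of $J$. For a cube $Q$ and $z\in Q$, call the pair
$(Q,z)$ \emph{resonant} if some unit vector $\psi$ supported in $B_Q(z,3r)$
satisfies
\[
\|(H(Q)-m)\psi\|<|J|/2.
\]
If $Q$ is regular and an eigenvalue $E\in J$ has its center in $B(z,r)$,
then $(Q,z)$ is resonant. Indeed, the vector given by (b) will do, since
$|E-m|+\tau\le|J|/2-\delta+\tau$ by (a).
\begin{Le}\label{le:wegner}
Let $Q$ have side $n\ge10r$ and let $z\in Q$. The event that $(Q,z)$ is
resonant has probability $O(|J|r^d)$. It depends only on the potential in
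the cubes $B(z,3r)-n\gamma$, $\gamma\in\{-1,0,1\}^d$.
\end{Le}
\begin{proof}
Write $B=B(z,3r)$. Pick a cube $Q'\subset Q$ of side $10r$ that contains
$Q\cap B(z,4r)$. If $(Q',z)$ is resonant, then $H(Q')$ has an eigenvalue in
$J$. By (W), this has probability $O(|J|r^d)$. We show that $(Q,z)$ and
$(Q',z)$ are resonant with the same probability.

In the Dirichlet case, $H(Q)$ and $H(Q')$ agree on vectors supported in
$B\cap Q$. The two events coincide and depend only on the potential in $B$.

In the periodic case, let $V^Q$ be the periodic extension of $V_\omega|_Q$
and unfold the torus. Resonance means that $\|(H_0+V^Q-m)\psi\|<|J|/2$ for a
unit vector $\psi$ supported in $B$. This is a condition on $V^Q|_B$ alone.
The ball $B$ is the union of the pieces $B_\gamma=B\cap(Q+n\gamma)$,
$\gamma\in\{-1,0,1\}^d$, and $V^Q=V_\omega(\cdot-n\gamma)$ on $B_\gamma$.
The cubes $B-n\gamma$ are at least $4r>R_0$ apart. By (IAD) and
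stationarity, the restrictions $V^Q|_{B_\gamma}$ are thus independent, and
each has the law of $V_\omega|_{B_\gamma}$. Since $B\cap Q'=B\cap Q$, the
cube $Q'$ produces the same pieces. Hence $V^Q|_B$ and $V^{Q'}|_B$ have the
same law.
\end{proof}

\subsection{The proof of Theorem~\ref{th:gen}}
In this proof, $Q$ ranges over $\Lambda$ and the cubes $\Lambda_j$, and only
eigenvalues in $J$ and their centers are considered. Discarding the events
of Lemma~\ref{le:reg} for these $k^d+1\le|\Lambda|$ cubes, we obtain an event
$\Omega$, with $\P(\Omega)\ge1-|\Lambda|^{-q}$, on which they are all
regular.

Define the cores $C_j=\{x;\ B(x,3r)\subset\Lambda_j\}$ and the walls
$W_Q=Q\setminus\bigcup_jC_j$. In each $W_Q$, fix a maximal set $Z_Q$ of
points at mutual distances larger than $r$. The balls $B(z,r)$, $z\in Z_Q$,
cover $W_Q$. The sets $Q\cap B(z,r/2)$, $z\in Z_Q$, are disjoint, have volume
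at least $(r/2)^d$, and contain no point $y$ such that $B(y,4r)$ lies in a
small cube. With~\eqref{eq:vol}, this gives
\begin{equation}\label{eq:net}
r^d\sum_Q\#Z_Q\lesssim L^d-k^d(\ell-8r)^d\lesssim|\Lambda|\,\ell'/\ell.
\end{equation}
We set
\[
X=\#\{j;\ \tr\car_J(H(\Lambda_j))\ge2\},\qquad
Y=\#\{(Q,z)\text{ resonant};\ z\in Z_Q\}.
\]

\smallskip\noindent\emph{Proof of (i).} We work on $\Omega$. Suppose that
$j$ is not counted by $X$ and that neither $H(\Lambda)$ nor $H(\Lambda_j)$
has a center in $\Lambda_j\setminus C_j$. Then $\Lambda_j$ is good. Indeed,
point (1) of Definition~\ref{def:good} holds by assumption.
Lemma~\ref{le:transfer}, applied from $\Lambda$ to $\Lambda_j$, gives (2),
the ``only if'' part of (3) and the bound on $|E-E'|$. The bound on the
distance holds as the center is in $C_j$. The same lemma, applied from
$\Lambda_j$ to $\Lambda$, gives the ``if'' part.

Thus, a bad cube that is not counted by $X$ contains a center of some $H(Q)$
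lying in $W_Q$. It therefore meets $B(z,r)$ for a pair $(Q,z)$ counted by
$Y$. Such a ball meets at most $2^d$ small cubes, so there are at most
$2^dY$ bad cubes of this kind.

A missed eigenvalue has its center in the core of a bad cube or in
$W_\Lambda$. By Lemma~\ref{le:transfer}, the core $C_j$ contains at most
$\tr\car_J(H(\Lambda_j))$ centers of $H(\Lambda)$. This is $O(\ell^d)$
by~\eqref{eq:trace}, and at most $1$ unless $j$ is counted by $X$. So the
cores contribute $O(\ell^dX+Y)$.

A center of $H(\Lambda)$ in $W_\Lambda$ lies in $B(z,r)$ for a pair
$(\Lambda,z)$ counted by $Y$. By (b), its eigenfunction satisfies
$\|\car_{B_\Lambda(z,3r)}\varphi\|^2\ge1/4$. By~\eqref{eq:trace}, there are
$O(r^d)$ such eigenfunctions for each $z$. So the wall contributes
$O(r^dY)$.

\smallskip\noindent\emph{Proof of (ii).} By (M), one has
$\E X\lesssim k^d(|J|\ell^d)^{1+\rho}\le K$. By Lemma~\ref{le:wegner}
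and~\eqref{eq:net}, one has $\E Y\lesssim K'$.

\smallskip\noindent\emph{Proof of (iii).} Let $S=S_1+\dots+S_M$, where each
$S_i$ is a sum of independent indicators, and let $\mu\ge\E S$. H\"older's
inequality gives
\[
\E\,e^{S/M}\le\prod_i\big(\E\,e^{S_i}\big)^{1/M}\le e^{(e-1)\mu/M},
\quad\text{hence}\quad\P(S>3\mu)\le e^{-\mu/M}.
\]
In view of (ii), it suffices to write $X$ and $Y$ in this form with $M$
depending only on $d$. For $X$, (IAD) allows $M=1$.

For $Y$, Lemma~\ref{le:wegner} attaches to each pair $(Q,z)$ a family of
$3^d$ cubes that are more than $R_0$ apart. Link two pairs if a cube of one
is within $R_0$ of a cube of the other. Only the side lengths $L$ and $\ell$
occur. So, if $(Q',z')$ is linked to a given pair, then $z'$ lies in one of
$2\cdot9^d$ given balls of radius $7r$. The points of $Z_\Lambda$ are at
least $r$ apart, and so are those of $\bigcup_jZ_{\Lambda_j}$. Hence each
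pair has fewer than $M=M(d)$ links. A greedy coloring splits the pairs into
$M$ classes without internal links. By (IAD), the resonance events within a
class are independent. This completes the proof of
Theorem~\ref{th:gen}.\qed

\subsection{The proof of Theorem~\ref{th:all}}
Set
\[
\beta_0=\frac{d\rho}{1+(d+1)\rho},\qquad
a_0=1-\frac{\beta_0}d=\frac{1+\beta_0\rho}{1+\rho},\qquad
t=\frac{\alpha}{1+\tilde\rho}-a_0.
\]
Then $(1+\tilde\rho)t=\alpha-\alpha_{d,\rho,\tilde\rho}\in(0,1)$ and
$t<\beta_0/d$. As $N$ is monotone and $N(I_\Lambda)\to0$,
condition~\eqref{eq:ids} yields $|I_\Lambda|\lesssim|\Lambda|^{-a_0-t}$.

The assumption $\tilde\rho<\rho/(1+d\rho)$ says exactly that one can pick
$u$ with
\[
d\tilde\rho<u<1-\tilde\rho/\rho.
\]
Take $\beta=\beta_0+ut$ and $0<\beta'<(u-d\tilde\rho)t$. Then
$\beta'<\beta<\beta_0(1+1/d)<1$, so~\eqref{eq:scales} holds. For
$J=I_\Lambda$, we compute
\begin{align*}
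K&\lesssim|\Lambda|^{1+\beta\rho-(a_0+t)(1+\rho)}
=|\Lambda|^{-(1+\rho-u\rho)t},\\
K'&\lesssim|\Lambda|^{1-a_0-t-(\beta-\beta')/d}
=|\Lambda|^{-(1+u/d)t+\beta'/d}.
\end{align*}
By the choice of $u$ and $\beta'$, both exponents are strictly smaller than
$-(1+\tilde\rho)t$. That the first one is negative is the required
inequality $1+\beta\rho<\alpha\frac{1+\rho}{1+\tilde\rho}$.

Apply Theorem~\ref{th:gen} with $q=1$. By (i), on $\Omega\cap\{X=Y=0\}$, no
cube is bad and no eigenvalue is missed. By (ii), the complement of this
event has probability at most
\[
|\Lambda|^{-1}+C(K+K')
=o\big(|\Lambda|^{-(\alpha-\alpha_{d,\rho,\tilde\rho})}\big).
\]
This completes the proof of Theorem~\ref{th:all}.\qed

\subsection{The proof of Theorem~\ref{th:most}}
Apply Theorem~\ref{th:gen} with $J=I_\Lambda$. By (iii), the probability of
$\Omega\cap\{X\le CK,\ Y\le CK'\}$ is at least~\eqref{eq:prob}. On this
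event, we use (i) and $|I_\Lambda|\le\eta$. As
$k^d\asymp|\Lambda|\ell^{-d}$, the proportion of bad cubes is at most a
constant times
\[
\frac{\ell^d}{|\Lambda|}(K+K')\le(\eta\ell^d)^{1+\rho}
+\eta\ell^d\,\frac{\ell'}{\ell}=o(\eta\ell^d).
\]
The number of missed eigenvalues is at most a constant times
\[
\ell^dK+(\ell')^dK'\le|\Lambda|\Big(\eta^{1+\rho}\ell^{d(1+\rho)}
+\eta\,(\ell')^{d+1}\ell^{-1}\Big).
\]
Since $\eta^{1+\rho'}=N(I_\Lambda)$, this is~\eqref{eq:missed}. This
completes the proof of Theorem~\ref{th:most}.\qed

\end{document}
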